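\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\form}{\langle}{\rangle}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\bF{\mathbb{F}}
\newcommand\bP{\mathbb{P}}
\newcommand\DD{\mathcal{D}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Area{Area}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Optimal independent systems for $\Gamma_0(n)$]{Optimal independent generating systems for $\Gamma_0(n)$ at every level}
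\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ we decompose $\Gamma_0(n)$ into a free product of cyclic groups so that the $(2,1)$--components of the generators are all, simultaneously, as small as possible. These components lie in $\{0,n\}$ if and only if $n$ is a prime power; Doan, Kim, Lang and Tan had found such generators for primes and their squares. For all $n$, our generators have Frobenius norm $O_\epsilon(n\,\omega(n)^{2+\epsilon})$, where $\omega(n)$ is the number of prime divisors of $n$. For almost all $n$, their largest norm is asymptotic to
\[\frac{5\pi^2}{24}\,[\PSL(2,\bZ):\Gamma_0(n)]\,\frac{\log\log n}{\log\log\log n},\]
and no generating set, independent or not, does asymptotically better.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Put $\Gamma:=\PSL(2,\bZ)$. For $g\in\Gamma$, let $c(g)$ be the absolute value of the $(2,1)$--component of $g$, and let $\|g\|_F:=\sqrt{\tr(gg^t)}$ be its Frobenius norm. We write
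\[
\Gamma_0(n):=\{g\in\Gamma : n\mid c(g)\},\qquad T:=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Like all subgroups of $\Gamma$, the group $\Gamma_0(n)$ is a free product of cyclic groups. A choice of one generator for each factor is called an \emph{independent system}. Such systems were computed by Rademacher~\cite{Rademacher} for prime $n$ and by Chuman~\cite{Chuman} in general. Kulkarni~\cite{Kulkarni} obtained them from the side pairings of fundamental domains that he called special polygons.

Kulkarni's computations suggested that, at prime level $n$, all generators other than $T$ can be chosen with $c(g)=n$. Doan, Kim, Lang and Tan~\cite{DKLT} proved this when $n$ is a prime or the square of a prime, with $|\tr g|\le n-2$ and $\|g\|_F<2n-1$. They also treated $n=pq$ for odd primes with $0<\sqrt q-\sqrt p<\sqrt2$, where their system has $q-p$ generators with $c(g)=2n$. For arbitrary $n$, Steiner~\cite{Steiner} found generators of norm $O_\epsilon(n^{1+\epsilon})$, which need not be independent.

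Let $\kappa(n)$ be the least integer $K$ such that the elements with $c(g)\le Kn$ generate $\Gamma_0(n)$. Our first theorem gives an optimal independent system at every level.

\begin{thm}\label{t:main}
For every $n\ge2$ there is a free product decomposition
\[\Gamma_0(n)=\form{g_1}*\cdots*\form{g_k}*\form{T},\qquad n\le c(g_1)\le\cdots\le c(g_k)=\kappa(n)\,n,\]
with the following properties.
\begin{enumerate}
\item For each integer $K\ge0$, every generating set of $\Gamma_0(n)$ contains at least $\#\{i: c(g_i)>Kn\}$ elements $h$ with $c(h)>Kn$.
\item For each $i$ we have $|\tr g_i|\le c(g_i)-2$ and $\|g_i\|_F^2<\frac{25}{16}c(g_i)^2+1$.
\end{enumerate}
\end{thm}

In particular, if $T,h_1,\dots,h_k$ is any other independent system, listed by increasing $c$, then $c(g_i)\le c(h_i)$ for all $i$.

Let $\omega(n)$ be the number of distinct prime divisors of $n$. The next result determines the exact range in which the conclusion of \cite[Theorem 1.1]{DKLT} holds.

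\begin{thm}\label{t:few}
Let $n\ge2$.
\begin{enumerate}
\item If $n$ is a prime power, then $c(g_i)=n$ for all $i$. Otherwise, the elements with $c(g)\in\{0,n\}$ do not generate $\Gamma_0(n)$.
\item If $n$ has exactly two prime divisors $p$ and $q$, then exactly $n/(pq)$ of the $g_i$ have $c(g_i)=2n$, and the others have $c(g_i)=n$.
\item If $\omega(n)=3$, then $\kappa(n)=3$ for odd $n$ and $\kappa(n)=4$ for even $n$.
\end{enumerate}
\end{thm}

Thus for any two distinct primes, $\Gamma_0(pq)$ needs just one generator with $c(g)=2pq$.

To describe the general case, let $\rho(n)$ be the least number such that the elements of Frobenius norm at most $\rho(n)$ generate $\Gamma_0(n)$. Write $\log_m$ for the $m$-fold iterated logarithm, and set
\[
\psi(n):=[\Gamma:\Gamma_0(n)]=n\prod_{p\mid n}\Bigl(1+\frac1p\Bigr),\qquad
M(n):=\frac{\pi^2}{6}\cdot\frac{\psi(n)}{n}\cdot\frac{\omega(n)}{\log\omega(n)}.
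\]

\begin{thm}\label{t:growth}
The function $\kappa$ has the following properties.
\begin{enumerate}
\item For all $\epsilon>0$ and $n\ge2$, we have $\kappa(n)\ll_\epsilon\omega(n)^{2+\epsilon}$.
\item As $\omega(n)\to\infty$, we have $\kappa(n)\ge(1-o(1))M(n)$.
\item As $n\to\infty$ in a set of density one, we have $\kappa(n)\sim M(n)$ and
\[\rho(n)\sim\max_i\|g_i\|_F\sim\frac{5\pi^2}{24}\,\psi(n)\,\frac{\log_2n}{\log_3n}.\]
\item If $n$ is the product of the primes up to a large number, then
\[\kappa(n)\gg\frac{\log n\,\log_2n\,\log_4n}{(\log_3n)^3}.\]
\end{enumerate}
\end{thm}

So $\Gamma_0(n)$ always has an independent system of norm $O_\epsilon(n(\log n)^{2+\epsilon})$, while the bound $O(n\log n)$ fails even for arbitrary generating sets. Part (3) shows that the constant $25/16$ in Theorem~\ref{t:main} cannot be lowered. We do not determine the maximal order of $\kappa(n)$. The gap between parts (1) and (4) resembles the one for Jacobsthal's function $j(n)$, the least integer such that any $j(n)$ consecutive integers include one coprime to $n$.

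Some facts about $\kappa$ alone can be extracted from earlier work. Kushwaha and Sarma~\cite{KS} proved that the graph called $G_1$ below is connected exactly for prime powers; see also~\cite{GLRRX}. By Lemma~\ref{l:gen}, this characterizes the levels with $\kappa(n)=1$. The upper bounds on $\kappa(n)$ in Theorem~\ref{t:few} can be read from Zhang's description of Ford domains~\cite{Zhang}. Steiner's argument gives $\kappa(n)\ll j(n)^2$, which with Iwaniec's bound~\cite{Iwaniec78} leads to the exponent $4$ in place of $2$ in Theorem~\ref{t:growth}~(1).

We work with the orbit of the cusp $\infty$, in which pairs are weighted by determinants. The Ptolemy relation shows that the pairs needed for connectivity form a planar graph. We then discard a heaviest spanning tree of the dual graph. This step, and the use of homology to prove its optimality, are adapted from the work of Erickson and Whittlesey~\cite{EW} and Colin de Verdi\`ere~\cite{CdV} on shortest systems of loops. This is done in Section~\ref{s:construct}.

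Estimating $\kappa(n)$ is a sieve problem for lattice points between hyperbolas. Section~\ref{s:upper} gives the upper bounds, and Section~\ref{s:optimal} the lower bounds. The estimates of $\kappa$ in parts (2) and (3) are analogues of results of Erd\H os~\cite{Erdos} on $j(n)$, and part (4) uses the Erd\H os--Rankin method~\cite{Rankin}.

\section{Preliminaries}\label{s:prelim}
We fix $n\ge2$. A reduced fraction $a/b\in\hat\bQ:=\bQ\cup\{\infty\}$ is identified with the primitive vectors $\pm(a,b)$, and $a$ is called its numerator. The \emph{weight} of a pair is the $\Gamma$--invariant number
\[\iota(a/b,\,a'/b'):=|ab'-a'b|.\]
The pairs of weight one are the edges of the Farey tessellation of $\bH^2$.

\subsection{The orbit of the cusp $\infty$}\label{ss:orbit}
Except in Remark~\ref{r:special}, we let $\Gamma_0(n)$ act on $\bH^2\cup\hat\bQ$ through the embedding
\[
\Gamma_0(n)\to\Gamma,\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}a&nb\\c/n&d\end{pmatrix}.
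\]
This is the usual action conjugated by $z\mapsto nz$. It preserves the greatest common divisor of $n$ and the numerator. The stabilizer of $\infty$ is $\form T$, the orbit of $\infty$ is
\[V:=\{a/b\in\hat\bQ:\gcd(a,n)=1\},\]
and $\iota(\infty,g\infty)=c(g)/n$.

For $U\subseteq\Gamma_0(n)$, let $G(U)$ be the graph on $V$ with the edges $\{h\infty,hg\infty\}$, where $h\in\Gamma_0(n)$ and $g\in U\setminus\form T$. Let $G_K$ be the graph on $V$ whose edges are the pairs of weight at most $K$.

\begin{lem}\label{l:gen}
The set $U\cup\{T\}$ generates $\Gamma_0(n)$ if and only if $G(U)$ is connected. Hence $\kappa(n)$ is the least $K$ for which $G_K$ is connected.
\end{lem}
\begin{proof}
Let $H:=\form{U,T}$. The neighbors of $h\infty$ are the points $hT^mg^{\pm1}\infty$, so the component of $\infty$ is $H\infty$. Since $H$ contains the stabilizer of $\infty$, this is $V$ exactly when $H=\Gamma_0(n)$. For $U=\{g:c(g)\le Kn\}$ we have $G(U)=G_K$.
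\end{proof}

A \emph{translate} of $V$ is a set $\gamma V$ with $\gamma\in\Gamma$. Since $\SL(2,\bZ)$ surjects onto $\SL(2,\bZ/n\bZ)$, the translates are exactly the sets
\begin{equation}\label{eq:translate}
\{x\in\hat\bQ: x\not\equiv\ell_p \pmod p\text{ for all }p\mid n\},
\end{equation}
where the points $\ell_p\in\bP^1(\bF_p)$ are arbitrary. We say that the points outside \eqref{eq:translate} are \emph{covered} by the $\ell_p$. By the Chinese remainder theorem, \eqref{eq:translate} meets every block of $j(m)$ consecutive integers, where $m$ is the product of the primes $p\mid n$ with $\ell_p\ne\infty$. Note that $j(m)\le j(n)$.

\begin{lem}\label{l:cover}
Let $B\ge0$ be an integer, and let $W(B):=\{a/b\in\hat\bQ:|ab|\le B\}$. If $W(B)$ can be covered, then $\kappa(n)\ge2B+2$.
\end{lem}
\begin{proof}
The corresponding translate contains positive and negative integers, but neither $0$ nor $\infty$. So any connected graph on it has an edge $\{a/b,-a'/b'\}$ with $a,b,a',b'>0$. Its weight is $ab'+a'b\ge2\sqrt{aba'b'}\ge2B+2$.
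\end{proof}

\subsection{Counting primitive vectors}
Fix a Euclidean norm $|\cdot|$ on $\bR^2$ that induces the standard area. For squarefree $d$, let $\Lambda_d:=d\bZ\times\bZ$, let $\lambda_d$ be the length of its shortest nonzero vector, and let $\tau(d)$ be the number of divisors of $d$. Denote by $N_d(\Omega)$ the number of primitive vectors of $\bZ^2$ that lie in $\Omega\cap\Lambda_d$.

\begin{lem}\label{l:count}
Let $\Omega$ be a convex subset of the disk $|v|\le R$, where $R\ge2\lambda_1$. Then $N_d(\Omega)\ll1+R^2/d$, and
\[
N_d(\Omega)=\frac6{\pi^2}\cdot\frac{\Area(\Omega)}{\psi(d)}+O\Bigl(\tau(d)\frac R{\lambda_d}\log\frac R{\lambda_1}\Bigr).
\]
The implied constants are absolute.
\end{lem}
\begin{proof}
If more than two primitive vectors of $\bZ^2$ lie in $\Lambda_d$ and in the disk, order them by angle. Consecutive ones span nonoverlapping triangles of area at least $d/2$. This gives the first bound.

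A lattice with covolume $\Delta$ and shortest length $\lambda$ has $\Area(\Omega)/\Delta+O(R/\lambda)$ nonzero points in $\Omega$. Indeed, if $R\ge\lambda$, then in the coordinates of a reduced basis $\Omega$ is a convex set of diameter $O(R/\lambda)$. If $R<\lambda$, there are no such points and $\Delta\gg\lambda^2$.

Apply M\"obius inversion over $e\le E:=R/\lambda_1$. The lattice $\Lambda_d\cap e\bZ^2$ has covolume $de^2/(d,e)$ and lies in $\frac e{(d,e)}\Lambda_d$. So the errors total
\[\ll\frac R{\lambda_d}\sum_{e\le E}\frac{(d,e)}e\ll\tau(d)\frac R{\lambda_d}\log E.\]
Extending the main term to all $e$ costs $O(\tau(d)R^2/(dE))$, which is admissible because $\lambda_1\lambda_d\ll d$. Finally, $\sum_e\mu(e)(d,e)/(de^2)=6/(\pi^2\psi(d))$.
\end{proof}

\section{Construction of the independent system}\label{s:construct}

\subsection{Essential pairs}
\begin{defn}
A pair $\{x,y\}\subseteq V$ of weight $K\ge1$ is \emph{essential} if $x$ and $y$ lie in different components of $G_{K-1}$. We let $X$ be the graph on $V$ formed by the essential pairs, drawn as geodesics in $\bH^2$, and put $X_K:=X\cap G_K$.
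\end{defn}

\begin{lem}\label{l:planar}
The graphs $X_K$ and $G_K$ have the same components, and no two edges of $X$ cross.
\end{lem}
\begin{proof}
The first assertion follows by induction on $K$. For the second, suppose that $x_1,x_2,x_3,x_4$ are in cyclic order, with $\{x_1,x_3\}$ and $\{x_2,x_4\}$ essential. The weights $\iota_{rs}:=\iota(x_r,x_s)$ satisfy the Ptolemy relation
\[\iota_{13}\iota_{24}=\iota_{12}\iota_{34}+\iota_{14}\iota_{23}.\]
We may assume $\iota_{13}\ge\iota_{24}$. As $\{x_1,x_3\}$ is essential, one of $\iota_{12},\iota_{23}$ is at least $\iota_{13}$; by symmetry, let it be $\iota_{12}$. The relation gives $\iota_{34}<\iota_{24}\le\iota_{13}$. The paths $x_1x_4x_3$ and $x_2x_3x_4$ then force $\iota_{14}\ge\iota_{13}$ and $\iota_{23}\ge\iota_{24}$. This contradicts the relation.
\end{proof}

The graph $X$ is connected and $\Gamma_0(n)$--invariant, and its weights are at most $\kappa(n)$. Each edge is equivalent to some $\{\infty,a/b\}$ with $1\le b\le\kappa(n)$ and $0\le a<bn$. So $X$ consists of finitely many orbits of geodesics between cusps, and it is locally finite in $\bH^2$.

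We call the components of $\bH^2\setminus X$ \emph{regions}. A \emph{face} is a region that is an ideal polygon with finitely many sides. By Lemma~\ref{l:planar}, each embedded cycle of $X$ bounds an ideal polygon, which $X$ divides into finitely many faces.

Some region is not a face. To see this, move $0\notin V$ to $\infty$ by an element of $\Gamma$. The edges become semicircles of diameter at most $\kappa(n)$, and the region above them has infinite area.

An element of order two in $\Gamma_0(n)$ reverses a Farey edge, which we call \emph{even}. An element of order three rotates a Farey triangle; we call this triangle and its sides \emph{odd}. In both cases the vertices lie in one orbit and have pairwise coprime numerators, so they lie in $V$. Hence even and odd edges belong to $X$, and odd triangles are faces. We call the other edges of $X$ \emph{ordinary}.

\begin{lem}\label{l:stab}
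Ordinary edges, and faces other than odd triangles, have trivial stabilizers in $\Gamma_0(n)$.
\end{lem}
\begin{proof}
No nontrivial element of $\Gamma$ fixes two cusps. So a nontrivial element preserving an edge or a face has finite order, and it fixes a point of that edge or of that open face. This point lies on an even edge or inside an odd triangle.
\end{proof}

\subsection{A heaviest spanning tree}
Define a finite graph $Q$, with loops and multiple edges allowed, as follows. It has a vertex for each orbit of faces other than odd triangles, and one more vertex $*$ representing all the regions that are not faces. It has an edge for each orbit of ordinary edges, with the same weight, joining the vertices that represent the two adjacent regions.

The graph $Q$ is connected. Indeed, if we also included the odd triangles and the even and odd edges, we would get a connected graph, since $\bH^2$ is connected. In that graph each even edge is a loop, and each odd triangle meets only one edge. A shortest path between vertices of $Q$ therefore stays in $Q$.

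Choose a spanning tree $\Sigma$ of $Q$ of maximal total weight, and let $E$ be the set of edges of $Q$ outside $\Sigma$. Let $U=\{g_1,\dots,g_k\}$ consist of the following elements:
\begin{itemize}
\item for each orbit of even edges, the involution reversing a representative incident to $\infty$;
\item for each orbit of odd triangles, a rotation of a representative with $\infty$ as a vertex;
\item for each $e\in E$, an element $g_e$ such that $\{\infty,g_e\infty\}$ represents $e$.
\end{itemize}
Elements of the first two kinds have $c(g)=n$. For the third, $c(g_e)=\iota(e)n$, where $\iota(e)$ is the weight of $e$.

\begin{lem}\label{l:generates}
The set $U\cup\{T\}$ generates $\Gamma_0(n)$.
\end{lem}
\begin{proof}
The graph $G(U)$ is obtained from $X$ by deleting the orbits in $\Sigma$. By Lemma~\ref{l:gen}, it suffices to join the endpoints of each deleted edge in $G(U)$.

Root $\Sigma$ at $*$ and argue inductively from the leaves. Let $e\in\Sigma$, and let the face $F$ represent the endpoint of $e$ farther from $*$. Since $F$ has trivial stabilizer and $e$ is not a loop, exactly one side of $F$ lies in the orbit $e$. Each other side lies in $G(U)$ or represents an edge of $\Sigma$ farther from $*$. Going around these other sides and using the induction hypothesis, we get the required path.
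\end{proof}

\begin{lem}\label{l:char}
For each $e\in E$ there is a homomorphism $\chi_e\colon\Gamma_0(n)\to\bZ$ with $\chi_e(g_e)=\pm1$ that vanishes on $g_f$ for all $f\in E\setminus\{e\}$, and on every $g$ with $c(g)<c(g_e)$.
\end{lem}
\begin{proof}
Orient the unique cycle $C$ in $\Sigma\cup\{e\}$. By the maximality of $\Sigma$, each edge of $C$ has weight at least $\iota(e)$.

By Lemma~\ref{l:stab}, the orbits of oriented ordinary edges of $X$ correspond bijectively to the oriented edges of $Q$, where we pass from the region on the left to the region on the right. Thus $C$ defines an invariant antisymmetric function $\phi$ on the oriented edges of $X$, equal to $\pm1$ on the orbits in $C$ and to $0$ elsewhere.

The function $\phi$ vanishes on the sides of odd triangles. By Lemma~\ref{l:stab}, its sum around any other face is the net outflow of $C$ from a vertex of $Q$, which is zero. So $\phi$ sums to zero on every cycle of $X$.

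Let $\chi_e(g)$ be the sum of $\phi$ along any path from $\infty$ to $g\infty$. This is a homomorphism because $\phi$ is invariant, and it has the stated values on the $g_f$ for $f\in E$. If $c(g)<\iota(e)n$, then Lemma~\ref{l:planar} lets us take the path in $X_{\iota(e)-1}$, where $\phi$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\Gamma_0(n)\cong(\bZ/2\bZ)^{*v_2}*(\bZ/3\bZ)^{*v_3}*\bZ^{*m}$, where $v_2$ and $v_3$ count the conjugacy classes of subgroups of orders two and three. These are the numbers of elements of the first two kinds in $U$.

Since $\Gamma_0(n)$ has at least two cusps, $T$ is nonzero in $H_1(\Gamma_0(n);\bQ)$. By Lemmas~\ref{l:generates} and~\ref{l:char}, the elements $T$ and $g_e$ form a basis of this space, so $\#E+1=m$. The abstract free product $\form{g_1}*\cdots*\form{g_k}*\form T$ is therefore isomorphic to $\Gamma_0(n)$, and its natural map to $\Gamma_0(n)$ is onto. Finitely generated residually finite groups are Hopfian, so this map is an isomorphism. We have $\max_ic(g_i)=\kappa(n)n$ because $U\cup\{T\}$ generates and $X\subseteq G_{\kappa(n)}$.

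For $K=0$, part (1) follows from Grushko's theorem, by which $\Gamma_0(n)$ has rank $k+1$. For $K\ge1$, let $s$ be the number of $e\in E$ with $\iota(e)>K$. The corresponding $\chi_e$ define a surjection onto $\bZ^s$ that kills every $g$ with $c(g)\le Kn$. So a generating set contains at least $s$ other elements.

For part (2), write a generator as $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c>0$, so that
\begin{equation}\label{eq:norm}
\|g\|_F^2=c^2+a^2+d^2+(ad-1)^2/c^2.
\end{equation}
The construction lets us multiply $g_e$ on either side by powers of $T$, and conjugate a torsion generator by a power of $T$. So we can arrange $|a|,|d|\le c/2$ for the first and third kinds. For the second kind, $c$ divides $a^2\mp a+1$ and is odd, and we can arrange $|a|\le(c-1)/2$ and $|d|\le(c+1)/2$. In each case \eqref{eq:norm} gives the norm bound.

The trace bound is clear for torsion elements. For $n=2,3$ we have $m=1$ and $E=\varnothing$, so only the case $c\ge4$ with $|a|,|d|\le c/2$ remains. There $ad\equiv1\pmod c$ excludes $|a|=c/2$, $|d|=c/2$ and $a=d=\pm(c-1)/2$. Hence $|a+d|\le c-2$.
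\end{proof}

\subsection{Levels with at most three prime divisors}
\begin{proof}[Proof of Theorem~\ref{t:few}]
If $\omega(n)\ge2$, we can cover $W(0)=\{0,\infty\}$, so $\kappa(n)\ge2$. If $\omega(n)\ge3$, we can also cover $1$, and then the edge in the proof of Lemma~\ref{l:cover} has weight at least $3$. If moreover $n$ is even, the choice $\ell_2=1$ lets us cover $W(1)$, so $\kappa(n)\ge4$.

Now let $\omega(n)\le3$, and let $J\le4$ be the asserted value of $\kappa(n)$. If $m$ is a product of some but not all of the primes dividing $n$, then $j(m)\le J$. Let $A(u):=\{u\}$ for $u\in V$. For $u\in\hat\bQ\setminus V$, let $A(u)$ be the set of Farey neighbors of $u$ in $V$. After moving such a $u$ to $\infty$, the set $A(u)$ consists of integers with gaps at most $J$. So each $A(u)$ lies in one component of $G_J$.

We claim that this component is the same for Farey neighbors $u,u'$. This is clear if one of them is in $V$. Otherwise, move them to $\infty$ and $0$. There are positive integers with
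\[a,-b\in A(\infty),\qquad 1/c,-1/d\in A(0),\qquad a+b\le J,\qquad c+d\le J.\]
Then $\min(ac,bd)\le\sqrt{abcd}\le J^2/4\le J$. As $\iota(a,1/c)=ac-1$ and $\iota(-b,-1/d)=bd-1$, the claim follows. The Farey graph is connected, so $G_J$ is connected.

It remains to count the generators in part (2). Each pair of weight two is the second diagonal $\{u+u',u-u'\}$ of the quadrilateral around a unique Farey edge $\{u,u'\}$. It is not essential if $u$ or $u'$ is in $V$. Otherwise we can order $u,u'$ so that their numerators are divisible by $p$ and $q$ respectively, and then $u\pm u'\in V$. Moving $u,u'$ to $\infty,0$ shows that this diagonal is the only edge of $G_2$ joining the two sides of $\{u,u'\}$. It is therefore essential and lies on no cycle of $X$. Its orbit is a loop at $*$, and so belongs to $E$.

The orbits of oriented Farey edges are parametrized by the top row, in $\bP^1(\bZ/n\bZ)$, of the element of $\Gamma$ sending $(\infty,0)$ to the edge. Exactly $n/(pq)$ points $(a:b)$ have $p\mid a$ and $q\mid b$.
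\end{proof}

\begin{exmp}
The construction gives
\[
\Gamma_0(8)=\form T*\form*{\left(\begin{smallmatrix}1&0\\8&1\end{smallmatrix}\right)}*\form*{\left(\begin{smallmatrix}3&1\\8&3\end{smallmatrix}\right)},\qquad
\Gamma_0(6)=\form T*\form*{\left(\begin{smallmatrix}1&0\\6&1\end{smallmatrix}\right)}*\form*{\left(\begin{smallmatrix}5&2\\12&5\end{smallmatrix}\right)}.
\]
\end{exmp}

\begin{rem}\label{r:special}
The special polygons of~\cite{DKLT} cannot give Theorem~\ref{t:few}~(1) for $n=p^e$ with $e\ge3$. For the usual action, such a polygon has a vertex $a/b$ with $\gcd(b,n)=n/p$. The generator $g$ of its stabilizer in $\Gamma$ has $c(g)=b^2$, so it lies in $\Gamma_0(n)$. Since $g$ sends each Farey triangle at $a/b$ to the next one, it pairs the two sides at this vertex. But $c(g)\ge n^2/p^2>n$.
\end{rem}

\section{Upper bounds on the $(2,1)$--components}\label{s:upper}

\subsection{A separating geodesic}
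\begin{lem}\label{l:cut}
If $1\le K<\kappa(n)$, there is a pair of real linear forms $\xi,\eta$ of determinant one such that
\begin{equation}\label{eq:cut}
\iota(v,w)>K\quad\text{whenever }v,w\in V\text{ and }\xi(v)\eta(v)>0>\xi(w)\eta(w).
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{l:planar}, two points of one component of $G_K$ never separate two points of another component on the circle. The component of $\infty$ contains $1+n\bZ$, so any other component $C$ is a bounded subset of $\bR$. It has more than one point, since $\Gamma_0(n)$ permutes the components transitively.

Let $\alpha:=\inf C$ and $\beta:=\sup C$. An edge of $G_K$ from $(\alpha,\beta)$ to the complement of $[\alpha,\beta]$ would lie in a component other than $C$ and separate two points of $C$. So there is no such edge. Take for $\xi,\eta$ the forms $a-\alpha b$ and $\beta b-a$, each divided by $\sqrt{\beta-\alpha}$.
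\end{proof}

Given these forms, put $|v|_t^2:=e^{2t}\xi(v)^2+e^{-2t}\eta(v)^2$ for $t\in\bR$. Each of these norms induces the standard area, so $\iota(v,w)\le|v|_t|w|_t$. Hence the open intervals
\[I_v:=\{t:|v|_t<1\},\qquad v\in\hat\bQ,\]
are pairwise disjoint, and none is all of $\bR$. We call $t$ \emph{thick} if it lies in none of them. By connectedness, every interval not contained in a single $I_v$ contains a thick point.

\subsection{The uniform bound}
We use two results from sieve theory. The first is Iwaniec's bound~\cite{Iwaniec78}: if $\omega(n)\le r$ and $r\ge2$, then $j(n)\ll(r\log r)^2$.

The second is the lower bound linear sieve; see \cite{Iwaniec80} or \cite[Chapters 11 and 12]{FI}. Fix $s>2$ and put $D:=z^s$. Let $\DD$ consist of $1$ and the products $p_1\cdots p_l$ of prime divisors of $n$ such that $z>p_1>\cdots>p_l$ and
\[p_1\cdots p_{m-1}p_m^3<D\quad\text{for all even }m\le l.\]
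Then $\sum_{d\in\DD,\,d\mid a}\mu(d)\le0$ whenever $a$ and $n$ share a prime below $z$. Moreover, for large $z$ and uniformly in $n$,
\begin{equation}\label{eq:sieve}
\sum_{d\in\DD}\frac{\mu(d)}{\psi(d)}\gg_s\frac1{\log z}.
\end{equation}
The definition implies that each divisor $d$ of an element of $\DD$ satisfies
\begin{equation}\label{eq:support}
p\prod_{q\mid d,\ q\ge p}q<D\quad\text{for every prime }p\mid d,
\end{equation}
where $q$ runs over primes.

The error term in Lemma~\ref{l:count} is too large when $\Lambda_d$ has a very short vector. We will choose $t$ so that this rarely happens for $d\in\DD$.

\begin{proof}[Proof of part (1) in Theorem~\ref{t:growth}]
Fix $0<\epsilon<1$; implied constants may depend on it. Let $r\ge\omega(n)$ be large in terms of $\epsilon$, and set
\[
L:=\log r,\quad z:=r^{1+\epsilon},\quad Z:=z^\epsilon,\quad D:=z^{2+2\epsilon},\quad R:=Z^2\sqrt D,\quad K:=\lceil R^2\rceil.
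\]
Then $K=r^{2+O(\epsilon)}$ and $K\ge2j(n)$. It suffices to show that $\kappa(n)\le K$. Suppose otherwise, and take $\xi,\eta$ from Lemma~\ref{l:cut}.

\begin{claim}\label{c:deep}
Every primitive vector $u$ satisfies $|\xi(u)\eta(u)|\ge1/K$.
\end{claim}
Complete $u$ to a basis $u,u'$ of $\bZ^2$. The polynomial $m\mapsto(\xi\eta)(u'+mu)$ has discriminant one, and its coefficient of $m^2$ is $\xi(u)\eta(u)$. If the claim fails, it has a simple real root $\alpha$ and no other root within distance $j(n)$ of $\alpha$. By Section~\ref{ss:orbit}, each of $[\alpha-j(n),\alpha)$ and $(\alpha,\alpha+j(n)]$ contains an integer $m$ with $u'+mu\in V$. The resulting pair has weight at most $2j(n)$, contrary to \eqref{eq:cut}.

\medskip
Call a primitive vector \emph{heavy} if $\sum1/p>L^{-5}$, where $p$ runs over the primes greater than $L^{20}$ that divide both $n$ and its numerator.

\begin{claim}\label{c:time}
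There is a thick $t$ such that no heavy vector $u$ has $|u|_t\le R$.
\end{claim}
Put $h:=2\log K\ll L$. By Claim~\ref{c:deep}, each set $\{t:|u|_t\le R\}$ has diameter at most $h$, and each $I_u$ has length at most $h/2$. So we can choose thick points $t_i\in[3ih,(3i+1)h]$ for $1\le i\le N:=\lceil L^6\rceil$.

Suppose that for each $i$ there is a heavy $u_i$ with $|u_i|_{t_i}\le R$. The $u_i$ are distinct points of $\hat\bQ$, and their pairwise weights are at most $R^2e^{3Nh}=\exp(O(L^7))$. A prime dividing two numerators divides the weight of the pair, so each pair shares $O(L^7)$ primes. By inclusion--exclusion,
\[\sum_{p\mid n}\frac1p\ge NL^{-5}-O(N^2L^{7}L^{-20})\ge L-O(1/L).\]
The left side is $O(\log L)$ because $\omega(n)\le r$. This contradiction proves the claim.

\medskip
From now on we use the norm $|\cdot|:=|\cdot|_t$ for this $t$. Call $d\in\DD$ \emph{skew} if $\lambda_d<dZ/R$.

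\begin{claim}\label{c:skew}
The sum of $1/d$ over all skew $d$ is $O(L^{-2})$.
\end{claim}
Let $d$ be skew, and write a shortest vector of $\Lambda_d$ as $fu$, with $f\ge1$ and $u$ primitive in $\bZ^2$. Then $d=fd'$ and $u\in\Lambda_{d'}$. We have $1\le|u|<d'Z/R$, and so $|u|^2<d'$.

Multiply the primes of $d'$ in decreasing order until the product $a$ first exceeds $|u|^2$, and let $p$ be the last prime used. Then $a/p\le|u|^2<a$, and $ap<D$ by \eqref{eq:support}. Therefore
\[b:=\frac{d'}a>\frac{R|u|}{aZ}\ge\frac R{Z\sqrt{ap}}>Z.\]
Any two vectors of $\Lambda_a$ shorter than $\sqrt a$ are parallel, so $a$ determines $\pm u$. Also $|u|<R$, so $u$ is not heavy.

Fix $a$. Then $b$ is a squarefree common divisor of $n$ and the numerator of $u$, with $Z<b<D$. Those $b$ that have a prime factor greater than $L^{20}$ contribute $O(L^{-5}\log D)=O(L^{-4})$ to $\sum1/b$. With $\delta:=1/(20\log L)$, the others contribute at most
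\[Z^{-\delta}\prod_{p\le L^{20}}\bigl(1+p^{\delta-1}\bigr)\le Z^{-\delta}\prod_{p\le L^{20}}\Bigl(1+\frac3p\Bigr)\ll L^{-4}.\]
Since $d=abf$ with $a,f<D$, summing over $a$ and $f$ proves the claim.

\medskip
Let $\Omega$ be either of the quarter disks $\{|v|<R,\ \xi>0,\ \pm\eta>0\}$. The number of vectors in $\Omega$ representing points of $V$ is at least
\[\sum_{d\in\DD}\mu(d)N_d(\Omega)-\sum_{p\mid n,\ p\ge z}N_p(\Omega).\]
We apply Lemma~\ref{l:count}. The second sum is $O(r(1+R^2/z))=O(R^2r^{-\epsilon})$. In the first sum, the main terms total $\gg R^2/L$ by \eqref{eq:sieve}. For skew $d$ the error is $O(R^2/d)$, and these errors total $O(R^2/L^2)$ by Claim~\ref{c:skew}. For the other $d$ the error is $O(\tau(d)R^2L/(dZ))$, and these total $O(R^2L^3/Z)$.

So both quarter disks contain points of $V$. Two such points have weight at most $R^2\le K$, contrary to \eqref{eq:cut}.
\end{proof}

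\subsection{Levels with few small prime divisors}
For the rest of the paper we write $\omega:=\omega(n)$. By Mertens' theorem, $1\le\psi(n)/n\ll\log\omega$ for $\omega\ge2$. Hence $\omega/\log\omega\ll M(n)\ll\omega$.

\begin{prop}\label{p:typical}
Let $n_0$ be the product of the primes $p\mid n$ with $p\le\omega^3$. If $\omega\to\infty$ and $\omega(n_0)=o(\log\omega)$, then $\kappa(n)\le(1+o(1))M(n)$.
\end{prop}
\begin{proof}
Fix $0<\epsilon<1/3$, put $K:=\floor{(1+3\epsilon)M(n)}$, and suppose that $K<\kappa(n)$. Take $\xi,\eta$ from Lemma~\ref{l:cut}, rescaled so that $t=0$ is thick.

Consider the integers $m$ with $(1+\epsilon)^{|m|}\le K^{1-\epsilon}$. There are at least $2(1-\epsilon)\epsilon^{-1}\log K-1$ of them. For each one, set
\[\xi_m:=(1+\epsilon)^{m/2}\xi,\qquad\eta_m:=(1+\epsilon)^{-m/2}\eta,\]
and define the pairwise disjoint cones
\[C_m^\pm:=\{0<\xi_m\le\pm\eta_m<(1+\epsilon)\xi_m\}.\]
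Let $a_\pm$ be the largest number at most $\sqrt K$ for which the triangle $\Omega_m^\pm:=C_m^\pm\cap\{\xi_m<a_\pm\}$ contains no vector of $V$.

If both numbers are less than $\sqrt K$, there are vectors $v_\pm\in C_m^\pm$ of $V$ with $\xi_m(v_\pm)=a_\pm$. Then \eqref{eq:cut} gives
\[K<\iota(v_+,v_-)\le2(1+\epsilon)a_+a_-\le(1+\epsilon)(a_+^2+a_-^2).\]
So $a_+^2+a_-^2\ge K/(1+\epsilon)$ in every case. As $\Omega_m^\pm$ has area $\epsilon a_\pm^2/2$, the triangles have total area at least
\[\Bigl(\frac{1-\epsilon}{1+\epsilon}-o(1)\Bigr)K\log K.\]

We count the primitive vectors in these triangles whose numerators are coprime to $n_0$. For the norm $(\xi_m^2+\eta_m^2)^{1/2}$, Lemma~\ref{l:count} applies with $R=3\sqrt K$ and $\lambda_d\ge K^{-(1-\epsilon)/2}$. Since $\sum_{d\mid n_0}\tau(d)=3^{\omega(n_0)}=K^{o(1)}$, we get
\[\sum_{d\mid n_0}\mu(d)N_d(\Omega_m^\pm)=\frac6{\pi^2}\cdot\frac{n_0}{\psi(n_0)}\Area(\Omega_m^\pm)+O\bigl(K^{1-\epsilon/2+o(1)}\bigr).\]
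Now sum over the $O_\epsilon(\log K)$ triangles, using $n_0/\psi(n_0)\ge n/\psi(n)$ and $\log K\sim\log\omega$. The number of vectors found is at least
\[\Bigl(\frac{(1-\epsilon)(1+3\epsilon)}{1+\epsilon}-o(1)\Bigr)\omega>\omega.\]

These vectors represent distinct points outside $V$, so each numerator is divisible by a prime $p\mid n$ with $p>\omega^3$. Two of them share the same $p$, which then divides their weight. But all the vectors have $|v|_0\le3K$, so this weight is at most $9K^2<\omega^3$. This is a contradiction.
\end{proof}

\section{Optimality of the upper bounds}\label{s:optimal}

\subsection{Establishing the lower bound}
Part (2) of Theorem~\ref{t:growth} follows from Lemma~\ref{l:cover} and the next lemma.

\begin{lem}\label{l:greedy}
Fix $0<\epsilon<1$ and let $B:=\floor{(1-\epsilon)M(n)/2}$. If $\omega$ is large, then $W(B)$ can be covered without using the largest prime divisor of $n$.
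\end{lem}
\begin{proof}
We have
\[\#W(B)=2+2\sum_{m\le B}2^{\omega(m)}\sim\frac{12}{\pi^2}B\log B\sim(1-\epsilon)\frac{\psi(n)}n\,\omega.\]
Let $p_1<\cdots<p_\omega$ be the prime divisors of $n$, and put $s:=\floor{\omega/\log\omega}$. For $p=p_1,\dots,p_s$ in turn, choose $\ell_p$ to cover at least a fraction $1/(p+1)$ of the points still uncovered. Since $p_i\gg i\log i$, we have $\prod_{i>s}(1+1/p_i)=1+o(1)$. So at most $(1-\epsilon+o(1))\omega<\omega-s-1$ points remain. Cover each of them with a prime of its own.
\end{proof}

\subsection{The Frobenius norm}
We use the remaining prime to force the diagonal entries of some generator to be large.

\begin{prop}\label{p:norm}
Let $P$ be the largest prime divisor of $n$. If $\omega\to\infty$, $P^2\nmid n$ and $\log P\ge\omega^3$, then $\rho(n)\ge(5/4-o(1))\,nM(n)$.
\end{prop}
\begin{proof}
Fix a small $\epsilon>0$, take $B$ from Lemma~\ref{l:greedy}, and write $n=Pn'$. For $\gamma\in\SL(2,\bZ)$, let $\nu(v)$ be the first coordinate of $\gamma v$. We choose $\gamma$ by congruences. Modulo $n'$, we fix $\nu$ so that $\gcd(\nu(v),n')>1$ for all $v\in W(B)$, as Lemma~\ref{l:greedy} allows. Modulo $P$, we take $\nu(a,b)\equiv a+tb$, with $t\in\bF_P$ to be chosen.

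Let $A$ be the set of primitive $v=(a,b)$ with $b\ge1$, $|a|+b\le3B$ and $\gcd(\nu(v),n')=1$. Then $m:=\#A\ll\omega^2$. For each $v\in A$, fix $v'=(a',b')$ with entries $O(B)$ and $ab'-a'b=1$. The $m$ residues $-a/b$ are distinct in $\bF_P$. For $t$ outside them, define
\[\theta_v(t):=\nu(v')\overline{\nu(v)}/n\in\bR/\bZ,\]
where the bar denotes the inverse modulo $n$.

We first find $t$ such that every $\theta_v(t)$ is within $\epsilon$ of $1/2$. By the Chinese remainder theorem, $\theta_v(t)$ is a constant plus $f_v(t)/P$, where
\[f_v(t):=\frac{a'+tb'}{n'(a+tb)}\in\bF_P(t)\]
has exactly one pole, a simple one at $-a/b$. Weil's bound says that $\sum_te^{2\pi if(t)/P}\ll m\sqrt P$ for a nonconstant $f\in\bF_P(t)$ with at most $m$ poles, all simple; see~\cite{Weil,MM}. It applies to every nontrivial linear combination of the $f_v$.

Put $H:=\omega^3<P$. The function $\sin^{2H}(\pi\theta)$ is a trigonometric polynomial of degree $H$. Its constant term is at least $1/(2H+1)$, and the absolute values of its coefficients sum to one. So the average over $t$ of $\prod_{v\in A}\sin^{2H}(\pi\theta_v(t))$ is at least
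\[(2H+1)^{-m}-O(m/\sqrt P)\ge\exp(-O(\omega^2\log\omega))>\cos^{2H}(\pi\epsilon).\]
Any $t$ at which the product exceeds $\cos^{2H}(\pi\epsilon)$ has the required property. Fix such a $t$.

Now let $U$ generate $\Gamma_0(n)$. As in Lemma~\ref{l:cover}, the connected graph $G(U)$ has an edge $\{\gamma v,\gamma w\}$ where $v,w\notin W(B)$ are rationals of opposite signs. Write $\gamma v=h\infty$ and $\gamma w=hg\infty$ with $g\in U$ and $h\in\Gamma_0(n)$. Then $c(g)=n\,\iota(v,w)>2Bn$. If $\iota(v,w)>3B$, then $\|g\|_F>3Bn$.

Otherwise $v,w\in A$. The top row of the matrix by which $h^{-1}$ acts is $\pm(\overline{\nu(v)},0)$ modulo $n$. So $h^{-1}\gamma v'$ is an integer congruent to $n\theta_v$ modulo $n$. Writing $w=xv+yv'$ with integers $x\ll B^2$ and $y\ne0$, we get
\[n\,g_{1,1}/g_{2,1}=g\infty=h^{-1}\gamma w=h^{-1}\gamma v'+x/y.\]
Hence $g_{1,1}/g_{2,1}\equiv\theta_v+O(B^2/n)\pmod1$, and $|g_{1,1}|\ge(1/2-2\epsilon)c(g)$. The same argument with $w$, $hg$ and $g^{-1}$ gives this bound for $|g_{2,2}|$. By \eqref{eq:norm}, we obtain $\|g\|_F\ge(5/4-O(\epsilon))c(g)$.

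In both cases $\|g\|_F\ge(5/4-O(\epsilon))\,nM(n)$.
\end{proof}

\begin{proof}[Proof of part (3) in Theorem~\ref{t:growth}]
By the Hardy--Ramanujan theorem, $\omega\sim\log_2x$ for all but $o(x)$ integers $n\le x$. The mean number of prime divisors of $n\le x$ below $(2\log_2x)^3$ is $O(\log_4x)$, so $\omega(n_0)\le\sqrt{\log_3x}$ with $o(x)$ exceptions. Also, with $o(x)$ exceptions, the largest prime divisor $P$ satisfies $\log P>\sqrt{\log x}$ and $P^2\nmid n$.

Thus Propositions~\ref{p:typical} and~\ref{p:norm} apply on a set of density one. With part (2), the first gives $\kappa(n)\sim M(n)$. With Theorem~\ref{t:main}, the second gives
\[(5/4-o(1))\,nM(n)\le\rho(n)\le\max_i\|g_i\|_F\le\tfrac54\kappa(n)n+1.\qedhere\]
\end{proof}

\subsection{Products of the first primes}
Let $\Psi(x,y)$ count the positive integers up to $x$ with no prime factor greater than $y$. We use the estimate $\Psi(x,y)=xu^{-(1+o(1))u}$, valid as $u:=\log x/\log y\to\infty$ with $y\ge(\log x)^2$; see~\cite{CEP}.

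\begin{proof}[Proof of part (4) in Theorem~\ref{t:growth}]
Let $n=\prod_{p\le z}p$, so that $\log n\sim z$. For a small constant $\delta>0$, set
\[y:=\exp\Bigl(\frac{\log z\,\log_3z}{10\log_2z}\Bigr),\qquad B:=\floor*{\frac{\delta z\log z\,\log_3z}{(\log_2z)^3}}.\]
By Lemma~\ref{l:cover}, it suffices to cover $W(B)$.

Choose $\ell_p=1$ for $p\le(\log z)^2$ and for $y<p\le z/2$. If $a/b\in W(B)$ is still uncovered, then $|a-b|\le B+1$ is divisible by none of these primes. So either $|a-b|$ has no prime factor greater than $y$, or it is a prime greater than $z/2$.

For $ab\ne0$, put $m:=\min(|a|,|b|)\le\sqrt B$. Then $|a-b|\le2B/m$, and the values of $m$ and $|a-b|$ determine $a/b$ up to $O(1)$ choices. For $\sqrt z\le x\le z^2$ we have $\Psi(x,y)\ll x/(\log z)^4$. So the number of uncovered points is
\[\ll\sum_{m\le\sqrt B}\frac B{m(\log z)^4}+\sum_{m\le4B/z}\frac B{m\log z}\ll\frac{B\log_2z}{\log z}.\]

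Next use the primes in $((\log z)^2,y]$ greedily, as in Lemma~\ref{l:greedy}. By Mertens' theorem this multiplies the count by $O(\log_2z/\log y)$, which leaves $O(\delta z/\log z)$ points. For small $\delta$, the primes in $(z/2,z]$ suffice to cover these one at a time.
\end{proof}

\end{document}
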